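# Reweighted Min-Sum Converges for Every Positive Definite Quadratic

Claude

*Autonomous unpublished manuscript*

## Abstract

Ruozzi and Tatikonda showed that suitable reweighting makes the variances in Gaussian belief propagation (GaBP) converge on any positive definite model, and they conjectured that the means can be made to converge as well. We prove their conjecture and show that no tuning is required. With arbitrary negative weights, the asynchronous reweighted min-sum algorithm converges geometrically to the minimizer of every positive definite quadratic, under every schedule that visits each variable infinitely often. No positive weight works for all such quadratics. The proof uses an upper bound on the objective that no update can increase, and it extends to pairwise convex objectives that are neither smooth nor diagonally dominant. We also give a sharp condition on negative weights under which the damped synchronous algorithm converges for all positive definite matrices, and an explicit condition on positive weights that applies to ordinary GaBP beyond walk-summability.

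## 1. Introduction

Given a symmetric positive definite matrix $\Gamma\in\mathbb R^{n\times n}$ and a vector $h\in\mathbb R^n$, we consider the minimization of $f(x)=\frac12x^T\Gamma x-h^Tx$ by local message passing. The minimizer $\Gamma^{-1}h$ is the mean of the Gaussian density proportional to $e^{-f}$, and the min-sum algorithm for this problem is GaBP.

GaBP converges when $\Gamma$ is diagonally dominant (Weiss and Freeman, 2001) or, more generally, walk-summable (Malioutov et al., 2006; Moallemi and Van Roy, 2009). For convex objectives that are not quadratic, the corresponding hypothesis is scaled diagonal dominance (Moallemi and Van Roy, 2010). Su and Wu (2015) characterize convergence in terms of the limiting variances and an iteration matrix built from them, and Watanabe (2026) describes the fixed points of the variance equations. Positive definiteness alone does not suffice for convergence.

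Ruozzi and Tatikonda (2013) studied the reweighted min-sum algorithm, which has one parameter $c_{ij}$ per edge. They used graph covers to show that the usual convergent and correct choices of parameters fail outside the walk-summable class. They proved that the computation trees stay positive definite for negative parameters and for sufficiently large positive ones, and that the variances converge in the latter case. On the basis of experiments, they conjectured that each positive definite $\Gamma$ admits sufficiently large, or sufficiently negative, parameters for which the means of the asynchronous algorithm converge.

Guarantees for arbitrary positive definite matrices have been obtained for other algorithms. Johnson et al. (2009) place GaBP inside an outer loop, and Kamper et al. (2018) add a regularization that must be tuned to the model. Ding et al. (2025) run min-sum on tree clusters coupled by damped Jacobi steps, and they prove linear convergence for smooth strongly convex objectives with a suitable step size. For the reweighted algorithm itself, Rebeschini and Tatikonda (2017) analyze the consensus problem. Ding et al. record that its convergence for arbitrary positive definite quadratics has only empirical support.

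Our contributions are as follows.

1. **Negative parameters.** The asynchronous algorithm converges for every positive definite $\Gamma$, every choice of negative parameters, and every fair schedule (Theorem 7). For example, $c_{ij}=-1$ always works. The result extends to singular systems and to general convex objectives under schedules with bounded rounds (Theorem 4).
2. **Positive parameters.** The conjecture also holds for large positive parameters (Theorem 8). For a cyclic schedule and unit diagonal, it suffices that $c_{ij}\ge1$ and $\sum_{j\ne i}\Gamma_{ij}^2/c_{ij}\le1/5$ for all $i$, whatever the condition number. This constant cannot be raised above $1/4$.
3. **Synchronous updates.** With negative parameters and damping $\delta$, the synchronous algorithm converges for every positive definite $\Gamma$ if $\sum_j|c_{ij}|\le4\delta/(1-\delta)^2$ for all $i$. This constant is optimal (Theorem 10).

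Section 2 reviews the algorithms. Section 3 constructs the upper bound and states the theorem for convex objectives. Section 4 treats the quadratic problem, and Section 5 discusses open questions. The longer proofs are in Appendices A, B and C.

## 2. Preliminaries

### 2.1 Reweighted Message Passing

Let $G=(V,E)$ be a simple graph on $n$ vertices, and let $\partial i$ be the set of neighbors of $i$. Consider

$$f(x)=\sum_{i\in V}\phi_i(x_i)+\sum_{ij\in E}\psi_{ij}(x_i,x_j),$$

with the convention $\psi_{ij}(y,z)=\psi_{ji}(z,y)$. Fix nonzero parameters $c_{ij}=c_{ji}$. The *belief* at $i$ is $\tau_i=\phi_i+\sum_{k\in\partial i}c_{ki}m_{k\to i}$, and the *estimate* $x_i$ is its minimizer. Messages are updated by

$$m_{i\to j}(z):=\kappa+\min_y\Big[\frac{\psi_{ij}(y,z)}{c_{ij}}+\tau_i(y)-m_{j\to i}(y)\Big],\tag{1}$$

where the constant $\kappa$ is arbitrary. Ordinary min-sum is the case $c_{ij}=1$. We start from $m_{i\to j}=\psi_{ij}(x_i^\circ,\cdot)/c_{ij}$ for some point $x^\circ$ at which $f$ is finite.

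The *asynchronous* algorithm is Algorithm 2 of Ruozzi and Tatikonda. At step $t$ it *visits* one vertex $j$ and applies (1) to every message into $j$. We write $x^t$ for the vector of estimates after step $t$.

A schedule is *fair* if it visits every vertex infinitely often, and *cyclic* if it repeats one permutation of $V$. Put $T_0=0$, and let $T_{k+1}$ be the first time such that every vertex is visited in $(T_k,T_{k+1}]$. These intervals are the *rounds* of the schedule.

The *synchronous* algorithm with damping $\delta\in[0,1)$ updates all messages at once. It replaces each by $\delta$ times its old value plus $1-\delta$ times the right side of (1).

### 2.2 Quadratic Minimization

For the quadratic problem, $\phi_i(y)=\frac12\Gamma_{ii}y^2-h_iy$ and $\psi_{ij}(y,z)=\Gamma_{ij}yz$. The edges are the pairs with $\Gamma_{ij}\ne0$. We take $x^\circ=0$, so the initial messages vanish. Write $m_{i\to j}(z)=\frac12a_{i\to j}z^2+b_{i\to j}z$ and

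$$P_i=\Gamma_{ii}+\sum_{k\in\partial i}c_{ki}a_{k\to i},\qquad A_{i\setminus j}=P_i-a_{j\to i}.$$

The variance estimate at $i$ is $1/P_i$, and the mean estimate satisfies $P_ix_i=h_i-\sum_kc_{ki}b_{k\to i}$. If $A_{i\setminus j}>0$, then (1) reads

$$a_{i\to j}:=-\frac{(\Gamma_{ij}/c_{ij})^2}{A_{i\setminus j}},\qquad b_{i\to j}:=\frac{\Gamma_{ij}}{c_{ij}}\cdot\frac{P_ix_i+b_{j\to i}}{A_{i\setminus j}}.\tag{2}$$

Otherwise the algorithm breaks down. The updates commute with rescaling of the individual variables.

**Lemma 1.** *Suppose that $a^t$ converges to a fixed point with all $P_i,A_{i\setminus j}>0$. Rescale the variables so that every limiting $P_i$ equals $1$. Then there are nonzero $r_{ij}=r_{ji}\in(-1,1)$ with*

$$\Gamma_{ii}=1+\sum_{j\in\partial i}\frac{c_{ij}r_{ij}^2}{1-r_{ij}^2},\qquad\Gamma_{ij}=-\frac{c_{ij}r_{ij}}{1-r_{ij}^2},\tag{3}$$

*and the limiting update is*

$$b_{i\to j}:=-r_{ij}(x_i+b_{j\to i}),\qquad x_i=h_i-\sum_kc_{ki}b_{k\to i}.\tag{4}$$

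*For the cyclic or the synchronous algorithm, suppose also that the corresponding iteration of (4) with $h=0$ tends to zero from every starting point. Then the estimates of the original algorithm converge to a solution of $\Gamma x=h$.*

*Proof.* At the fixed point, $a_{i\to j}(1-a_{j\to i})=a_{j\to i}(1-a_{i\to j})$. Hence $a_{i\to j}=a_{j\to i}$ and $A_{i\setminus j}=A_{j\setminus i}=:A$. Put $r_{ij}=-\Gamma_{ij}/(c_{ij}A)$. Then $a_{i\to j}=-r_{ij}^2A$ and $A=1+r_{ij}^2A$, which gives $|r_{ij}|<1$, (3) and (4).

Define the residuals $e_{i\to j}=b_{i\to j}+r_{ij}(x_i+b_{j\to i})$. They satisfy

$$e_{i\to j}-r_{ij}e_{j\to i}=(1-r_{ij}^2)b_{i\to j}+r_{ij}x_i-r_{ij}^2x_j,\tag{5}$$

and therefore, by (3),

$$(h-\Gamma x)_j=\sum_{i\in\partial j}c_{ij}\frac{e_{i\to j}-r_{ij}e_{j\to i}}{1-r_{ij}^2}.\tag{6}$$

One cycle, or one synchronous step, acts on $b$ by an affine map. These maps converge to an affine map whose linear part has spectral radius less than one, so they are eventually uniform contractions in a fixed norm. Thus $b$ converges to a fixed point of (4). There $e=0$, and (6) gives $\Gamma x=h$. ∎

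## 3. An Upper Bound for Negative Parameters

Throughout this section $w_{ij}=-c_{ij}>0$. The variables $x_i$ may be vectors. The $\phi_i$ are proper and lower semicontinuous with values in $\mathbb R\cup\{+\infty\}$, and the $\psi_{ij}$ are real-valued and continuous. Write

$$\Psi_{ij}(y,y';z,z')=\psi_{ij}(y,z)-\psi_{ij}(y',z)-\psi_{ij}(y,z')+\psi_{ij}(y',z').$$

We assume that there are $\alpha,\Lambda,\lambda>0$ for which the following hold.

- **(A1)** $f$ is convex, and it is $\alpha$-strongly convex in each $x_i$ separately.
- **(A2)** $|\Psi_{ij}(y,y';z,z')|\le\Lambda|y-y'|\,|z-z'|$.
- **(A3)** $f$ attains its minimum $f^*$, and $f(x)-f^*\ge\frac\lambda2\operatorname{dist}(x,\arg\min f)^2$.

These hold for every strongly convex $f$ whose edge potentials have Lipschitz gradients. Constraints on single variables and nonsmooth penalties can be included in the $\phi_i$.

### 3.1 Edge Penalties

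Put $\mu_{i\to j}=c_{ij}m_{i\to j}$ and $\bar\tau_i=\tau_i-\min\tau_i$. For a suitable choice of $\kappa$, (1) becomes

$$\mu_{i\to j}(z):=\max_y\big[\psi_{ij}(y,z)-w_{ij}\bar\tau_i(y)-\mu_{j\to i}(y)\big].\tag{7}$$

**Lemma 2.** *The maximum in (7) is always finite and attained. Every belief has a unique minimizer $x_j$, and $\bar\tau_j(z)\ge\frac\alpha2|z-x_j|^2$.*

*Proof.* We show by induction that each $\mu_{i\to j}$ is a real-valued supremum of functions $\psi_{ij}(y,\cdot)+\text{const}$ with $\phi_i(y)<\infty$. This is true initially.

When it holds, $\tau_j=\phi_j+\sum_i\mu_{i\to j}$ is a supremum of functions that agree, up to constants, with restrictions of $f$ to the $j$th variable. So $\tau_j$ is proper, lower semicontinuous and $\alpha$-strongly convex.

Moreover, $\mu_{j\to i}\ge\psi_{ij}(\cdot,z_0)+\text{const}$ for some $z_0$. By (A2), $\psi_{ij}(y,z)-\psi_{ij}(y,z_0)$ grows at most linearly in $y$. The bracket in (7) is therefore upper semicontinuous and tends to $-\infty$ as $|y|\to\infty$. Its maximum is attained, and the new message has the required form. ∎

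Say that an edge *points to* its more recently visited endpoint. If $ij$ points to $j$, define its *penalty* by

$$R_{i\to j}(z)=\mu_{i\to j}(z)+\mu_{j\to i}(x_i)-\psi_{ij}(x_i,z).$$

Taking $y=x_i$ in (7) shows that $R_{i\to j}\ge0$. This function does not change until $i$ is visited, because $\tau_i$ and $\mu_{j\to i}$ do not change and further visits to $j$ recompute the same message.

Immediately after a visit to $j$, all edges at $j$ point to $j$, and

$$\tau_j(z)=\text{const}+f(z,x_{-j})+\sum_{i\in\partial j}R_{i\to j}(z).\tag{8}$$

From time $T_1$ on, every edge has a direction, and we set

$$U=f(x)+\sum_{ij\text{ pointing to }j}R_{i\to j}(x_j)\ \ge\ f(x).$$

This is a zero-temperature counterpart of the bounds on the partition function that Minka (2005) and Liu and Ihler (2010) obtain from negative weights. We show next that the asynchronous updates descend on it.

Suppose that a visit to $j$ *reverses* the edge $ij$, meaning that the edge pointed to $i$ before the visit. In terms of the quantities just before the visit, define

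$$p=R_{j\to i}(x_i),\qquad\gamma=\min_y\big[w_{ij}\bar\tau_i(y)+R_{j\to i}(y)\big]\ge0.$$

We call the value of $x_j$ just before the visit the *anchor* of the new penalty.

**Lemma 3.** *At a reversal, with $x$ denoting the estimates before the visit, the new penalty satisfies*

$$R_{i\to j}(z)=p+\max_y\big[\Psi_{ij}(y,x_i;z,x_j)-w_{ij}\bar\tau_i(y)-R_{j\to i}(y)\big],\tag{9}$$

$$0\le R_{i\to j}(z)\le p+\frac{\Lambda^2}{2\alpha w_{ij}}|z-x_j|^2.\tag{10}$$

*For every $t>T_1$,*

$$U_{t-1}-U_t\ \ge\ \frac\alpha2|x^t-x^{t-1}|^2+\sum_{\text{edges reversed at time }t}\gamma.\tag{11}$$

*Proof.* The definition of the old penalty gives

$$\mu_{j\to i}(y)-\mu_{j\to i}(x_i)=R_{j\to i}(y)-p+\psi_{ij}(y,x_j)-\psi_{ij}(x_i,x_j).$$

Substituting this and (7) into the definition of $R_{i\to j}$ proves (9). To obtain (10), discard the term $-R_{j\to i}(y)\le0$ and apply (A2) and Lemma 2.

At $z=x_j$, (9) gives $R_{i\to j}(x_j)=p-\gamma$. So replacing the penalties while holding $x$ fixed lowers $U$ by $\sum\gamma$. By (8), moving $x_j$ to the minimizer of the new belief then lowers $U$ by $\bar\tau_j(x_j^{t-1})\ge\frac\alpha2|x_j^t-x_j^{t-1}|^2$. ∎

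### 3.2 Convex Minimization

**Theorem 4.** *Assume (A1)–(A3), and let all $c_{ij}$ be negative. Suppose that either*

*(a) every round has length at most $B$, or*

*(b) the schedule is fair, $f$ is $\lambda$-strongly convex, and every $\psi_{ij}$ is bilinear.*

*Then there are a minimizer $x^*$ of $f$ and constants $C<\infty$ and $\omega<1$ such that the asynchronous algorithm satisfies $|x^t-x^*|\le C\omega^k$ for all $t\ge T_k$. The rate $\omega$ depends only on $G,c,\alpha,\Lambda,\lambda$ and, in case (a), $B$.*

*Proof.* We show in Appendix A that any four consecutive rounds after the first remove a fixed fraction of $U-f^*$. ∎

The graph cover obstruction of Ruozzi and Tatikonda does not apply here. It concerns algorithms whose decodable fixed points certify optimality on every cover, and an upper bound supplies no such certificate.

## 4. Convergence Properties for Quadratic Minimization

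In this section $\Gamma$ is symmetric with positive diagonal, and we rescale so that $\Gamma_{ii}=1$. For negative and positive parameters respectively, put

$$\sigma=\max_i\sum_{j\in\partial i}\Gamma_{ij}^2\Big(\frac1{w_{ij}}+\frac1{w_{ij}^2}\Big),\qquad\eta=\max_i\sum_{j\in\partial i}\frac{\Gamma_{ij}^2}{c_{ij}}.$$

### 4.1 Convergence of the Variances

**Lemma 5.** *If all $c_{ij}<0$, then $1\le P_i\le A_{i\setminus j}\le1+\sigma$ at all times. The vector $a^t$ converges to a fixed point under every fair schedule, and under synchronous updates with any damping.*

*Proof.* The bounds $0\le-a_{i\to j}\le\Gamma_{ij}^2/w_{ij}^2$ imply the stated inequalities and are preserved by (2). After its first update, each $a_{i\to j}$ is strictly negative.

In the coordinates $\log(-a_{i\to j})$, the Jacobian of (2) has absolute row sums $(A_{i\setminus j}-1)/A_{i\setminus j}\le\sigma/(1+\sigma)$. The update is thus a contraction in the maximum norm, and every round contracts the distance to its fixed point.

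With damping, each row sum is at most a convex combination of $1$ and $\sigma/(1+\sigma)$. The weight on the latter is at least $(1-\delta)/(1+\sigma)$, so the damped map is also a contraction. ∎

**Lemma 6.** *If all $c_{ij}\ge1$ and $\eta\le1/5$, then both algorithms satisfy $1-\frac32\eta\le P_i\le A_{i\setminus j}\le1$ at all times. The vector $a^t$ converges to a fixed point under every fair schedule.*

*Proof.* The bounds $0\le-a_{i\to j}\le\frac32\Gamma_{ij}^2/c_{ij}^2$ imply the stated inequalities. They are preserved because $1-\frac32\eta\ge\frac23$. As Ruozzi and Tatikonda observed, the update of $a$ preserves order when $c_{ij}\ge1$. Hence $a^t$ decreases from $0$, and by fairness its limit is a fixed point. ∎

### 4.2 Convergence of the Means

#### 4.2.1 Negative Parameters

The following is our main result.

**Theorem 7.** *Let the parameters $c_{ij}$ be arbitrary negative numbers, and run the asynchronous algorithm.*

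*(a) If $\Gamma$ is positive definite, then under every fair schedule $|x^t-\Gamma^{-1}h|\le C\omega^k$ for all $t\ge T_k$. Here $C<\infty$, and $\omega<1$ depends only on $\Gamma$ and $c$.*

*(b) If $\Gamma$ is positive semidefinite, $\Gamma x=h$ is solvable, and the rounds have bounded length, then $x^t$ converges geometrically to a solution.*

*(c) Suppose that $\Gamma$ has smallest eigenvalue $\lambda>0$ and that each round is a permutation of $V$. Let $\ell$ bound the spectral norm of the strictly upper triangular part of $\Gamma$ in each order used. Then, for $k\ge1$,*

$$f(x^{T_k})-f^*\le\Big(\frac K{K+1}\Big)^{k-1}(U_{T_1}-f^*),\qquad K=1+\sigma+\frac{2\ell^2+4\sigma(1+\sigma)}\lambda.$$

*Proof.* Conditions (A1)–(A3) hold with $\alpha=\Lambda=1$ and with $\lambda$ the smallest positive eigenvalue of $\Gamma$. Parts (a) and (b) therefore follow from Theorem 4.

For (c), observe that $R_{i\to j}(z)$ is the maximum of a concave quadratic in $y$ that vanishes at $y=x_i$ and has second derivative $-w_{ij}A_{i\setminus j}$. Its slope at $x_i$ is $\Gamma_{ij}z+\text{const}$. Hence

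$$R_{i\to j}(z)=\frac{(\Gamma_{ij}z+\text{const})^2}{2w_{ij}A_{i\setminus j}},\qquad(R')^2=2R''R,\qquad R''\le\frac{\Gamma_{ij}^2}{w_{ij}}.$$

Fix a round after the first. Let $x$ be its final estimate, $\Delta$ the change of the estimate during the round, and $D$ the decrease of $U$. Take each $R_{j\to i}$ as it stands just after the visit to $i$.

If $i$ precedes its neighbor $j$, then the visit to $j$ reverses $ij$, with $p=R_{j\to i}(x_i)$. Minimizing the sum of two squares gives

$$\gamma=p\,\frac{w_{ij}P_i}{w_{ij}P_i+R''_{j\to i}},$$

so $p\le(1+\sigma)\gamma$. Applying (10) with $\Lambda=|\Gamma_{ij}|$ gives $R_{i\to j}(x_j)\le p+\Gamma_{ij}^2\Delta_j^2/(2w_{ij})$. By (11),

$$\sum_{i\text{ before }j}R_{j\to i}(x_i)\le(1+\sigma)D,\qquad\sum_{i\text{ before }j}R_{i\to j}(x_j)\le(1+\sigma)D.\tag{12}$$

Differentiating (8) at its minimizer and accounting for the later steps of the round, we find

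$$\partial_if(x)=\sum_{j\text{ after }i}\Gamma_{ij}\Delta_j-\sum_{j\in\partial i}R'_{j\to i}(x_i).$$

By Cauchy–Schwarz, the square of the last sum is at most $2\sigma\sum_jR_{j\to i}(x_i)$. Since $|\Delta|^2\le2D$, (12) yields

$$|\nabla f(x)|^2\le4\ell^2D+8\sigma(1+\sigma)D.$$

Now use $f(x)-f^*\le|\nabla f(x)|^2/(2\lambda)$ and the second bound in (12). At the end of the round, $U-f^*\le KD$. The round therefore multiplies $U-f^*$ by at most $K/(K+1)$. ∎

#### 4.2.2 Positive Parameters

**Theorem 8.** *Let $\Gamma$ be positive definite. The asynchronous estimates converge to $\Gamma^{-1}h$ in each of the following cases.*

*(a) The schedule is cyclic, all $c_{ij}\ge1$, and $\eta\le1/5$.*

*(b) The schedule is fair and all $c_{ij}\ge c_0$, where $c_0$ depends only on $\Gamma$.*

*Proof.* Part (a) uses a quadratic Lyapunov function for (4), and part (b) compares the algorithm with Gauss–Seidel iteration. See Appendix B. ∎

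Taking $c_{ij}=1$ shows that ordinary GaBP, with a cyclic schedule of visits, converges whenever $\Gamma$ is positive definite and $\sum_{j\ne i}\Gamma_{ij}^2\le1/5$ for all $i$. This covers the matrix whose off-diagonal entries all equal $1/\sqrt{5(n-1)}$, which is not walk-summable for $n\ge6$.

Unlike negative parameters, positive ones must depend on the matrix. Let $\Gamma_{n,\beta}$ have unit diagonal and all other entries equal to $\beta$. It is positive definite for $0<\beta<1$.

**Proposition 9.** *A constant parameter $c\ne0$ makes the cyclic algorithm converge for all positive definite matrices if and only if $c<0$. For each $c\ge1$, Theorem 8(a) becomes false if $1/5$ is replaced by any number greater than $1/4$.*

*Proof.* Negative $c$ is covered by Theorem 7. Let $c>0$, and put $g=(n-1)c-1$. On $\Gamma_{n,1/2}$, the first visit, say to vertex $1$, leaves $A_{1\setminus j}=1-g/(4c^2)$ for every $j$. This is negative for large $n$, so the next visit breaks down.

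For the second claim, take $\Gamma_{n,\beta}$ with $\beta^2=c\eta/(n-1)$, where $\eta>1/4$ and $n$ is large. Suppose that the algorithm never breaks down. Then $a^t$ decreases, and it is bounded because every $A_{i\setminus j}$ stays positive. It therefore converges to a fixed point with all $A_{i\setminus j}>0$. The largest of these, $\bar A$, satisfies $\bar A\le1-g\beta^2/(c^2\bar A)$. This forces $g\beta^2/c^2\le1/4$, whereas $g\beta^2/c^2\to\eta$ as $n\to\infty$. ∎

### 4.3 Synchronous Updates

**Theorem 10.** *Let $\Gamma$ be positive definite, and let all $c_{ij}$ be negative.*

*(a) The undamped synchronous estimates converge to $\Gamma^{-1}h$ if $2\operatorname{diag}(\Gamma)-\Gamma$ is positive definite.*

*(b) With damping $\delta\in(0,1)$, they converge to $\Gamma^{-1}h$ if*

$$\sum_{j\in\partial i}|c_{ij}|\le\frac{4\delta}{(1-\delta)^2}\qquad\text{for all }i.$$

*(c) Part (b) is false with any larger constant.*

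*Proof.* For negative parameters, the matrix of the iteration (4) is self-adjoint in a suitable inner product, and a Schur complement locates its spectrum. See Appendix C. ∎

The hypothesis of (a) says that the Kronecker double cover is positive definite, which is also the classical condition for Jacobi iteration. The condition in (b) involves only the graph. For $\delta=1/2$ one may always take $c_{ij}=-8/\max(|\partial i|,|\partial j|)$.

The experiments of Ruozzi and Tatikonda suggested that $\delta=1/2$ works for all sufficiently large parameters. This is not true in general. Appendix C shows that the damped estimates diverge on $\Gamma_{5,4/5}$ for every constant $c$ of sufficiently large absolute value.

## 5. Conclusions and Future Research

With any negative parameters, asynchronous reweighted min-sum is a descent method for an upper bound on the objective. It consequently solves every positive definite system. Large positive parameters also succeed, but they must be chosen according to the matrix.

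### 5.1 Convergence

The optimal constant in Theorem 8(a) lies between $1/5$ and $1/4$, and we do not know its value. Our bounds do not show that the algorithm is faster than Gauss–Seidel iteration, and the best choice of parameters remains open. We also make no claim about the accuracy of the limiting variances.

### 5.2 General Convex Minimization

For edge potentials that are not bilinear, Theorem 4 requires bounded rounds, because the penalties may fail to be convex. We do not know whether fairness suffices. The theorem also assumes exact messages, and a version for finitely parameterized approximations would be useful in practice.

## Appendix A. Proof of Theorem 4

In this appendix, $C$ denotes constants that depend only on $G,c,\alpha,\Lambda,\lambda$ and, in case (a), $B$. The first lemma bounds a penalty in terms of the descent obtained by reversing its edge.

**Lemma 11.** *Consider consecutive reversals of an edge $ij$, by a visit to $i$ at time $s'$ and a visit to $j$ at time $s$. Let $p'$ belong to the first and $p,\gamma$ to the second. Then*

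$$p\le\gamma+C\sqrt{\gamma\big(p'+|x_i^{s-1}-x_i^{s'-1}|^2\big)}.$$

*Proof.* Write $x_i=x_i^{s-1}$ and $x_i'=x_i^{s'-1}$. Neither $x_j$ nor $\tau_j$ changes between times $s'-1$ and $s-1$. By (9) at time $s'$,

$$R_{j\to i}(y)=p'+\max_z\big[\Psi_{ij}(y,x_i';z,x_j)-w_{ij}\bar\tau_j(z)-R^{\rm old}_{i\to j}(z)\big].$$

Let $\hat z$ attain the maximum for $y=x_i$. Since penalties are nonnegative,

$$\frac{\alpha w_{ij}}2|\hat z-x_j|^2\le p'+\Lambda|x_i-x_i'|\,|\hat z-x_j|.$$

Hence $|\hat z-x_j|^2\le C(p'+|x_i-x_i'|^2)$. Using the same $\hat z$ for an arbitrary $y$ gives

$$R_{j\to i}(y)\ge p+\Psi_{ij}(y,x_i;\hat z,x_j)\ge p-\Lambda|y-x_i|\,|\hat z-x_j|.$$

Let $y$ attain the minimum that defines $\gamma$. Then $R_{j\to i}(y)\le\gamma$ and $|y-x_i|^2\le2\gamma/(\alpha w_{ij})$, and the lemma follows. ∎

The second lemma passes from approximate optimality in each variable to approximate global optimality.

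**Lemma 12.** *Let $F$ be a convex pairwise objective in at most $n$ variables that satisfies (A2) and (A3). Suppose that $F(x)<\infty$ and*

$$F(z,x_{-j})\ge F(x)-\varepsilon-M|z-x_j|^2\qquad\text{for all }j\text{ and }z.$$

*Then $F(x)-\min F\le2n\varepsilon/\theta$, where $\theta=\min\{1,\lambda/(4(M+n\Lambda))\}$.*

*Proof.* Let $g=F(x)-\min F$, and let $x+d$ be a nearest minimizer, so that $|d|^2\le2g/\lambda$. The difference $F(x+\theta d)-F(x)$ is the sum of the single-variable differences and one term $\Psi_{ij}$ for each edge. By convexity and the hypothesis,

$$-\theta g\ge F(x+\theta d)-F(x)\ge-n\varepsilon-(M+n\Lambda)\theta^2|d|^2\ge-n\varepsilon-\theta g/2.\qquad∎$$

Fix $k\ge1$, and put

$$\Phi=U_{T_k}-f^*,\qquad D=U_{T_k}-U_{T_{k+4}},\qquad\Theta=\sqrt{D\Phi}.$$

Thus $D\le\Theta\le\Phi$. We will prove that $\Phi\le C\Theta$. By (11), each step in these four rounds has squared length at most $2D/\alpha$.

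**Step 1: the penalties are small near their anchors.** Any two estimates in $[T_k,T_{k+4}]$ have squared distance at most $C\Phi$. In case (a) this holds because there are at most $4B$ steps. In case (b) it follows from $f(x^t)\le U_t$ and strong convexity.

Every edge is reversed at least once in each round. A penalty in force at a time in $[T_{k+2},T_{k+4}]$ was therefore created after $T_{k+1}$, and the preceding reversal took place after $T_k$. Lemma 11 applies with $\gamma\le D$ and $p'\le\Phi$, and it gives $p\le C\Theta$. By (10), every such penalty satisfies

$$0\le R_{i\to j}(z)\le C\big(\Theta+|z-\text{anchor}|^2\big).\tag{13}$$

**Step 2: little movement implies near optimality.** Let $T_{k+2}\le s<u\le T_{k+4}$, and let $S$ be the set of vertices visited in $(s,u]$. For $j\in S$, let $u_j$ be the time of its last visit in this interval. Using the penalties in force at time $u$, define

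$$F(x_S)=f(x_S,x^u_{V\setminus S})+\sum_{j\in S}\ \sum_{i\in\partial j\setminus S}R_{i\to j}(x_j).$$

Assume that $S=V$ or that we are in case (b). If $S=V$, then $F=f$. In case (b) each penalty is a supremum of affine functions, so $F$ is $\lambda$-strongly convex. Either way, $F$ is convex and satisfies (A2) and (A3).

Suppose that, for every $j\in S$,

- (i) $|x^u-x^{u_j}|^2\le C\Theta$, and
- (ii) each penalty $R_{i\to j}$ with $i\in S$ that is in force at time $u_j$ has its anchor within $C\sqrt\Theta$ of $x_j^u$.

We claim that

$$F(x_S^u)-\min F\le C\Theta.\tag{14}$$

By (8), the point $x_j^u=x_j^{u_j}$ minimizes $F(\cdot,x^{u_j}_{S\setminus j})+\sum_{i\in\partial j\cap S}R_{i\to j}$, with the penalties of time $u_j$. Hence (13) and (ii) give

$$F(z,x^{u_j}_{S\setminus j})-F(x_S^{u_j})\ge-C\big(\Theta+|z-x_j^u|^2\big).$$

By (A2) and (i), replacing $x^{u_j}$ by $x^u$ changes the left side by at most $C\sqrt\Theta\,|z-x_j^u|$. Lemma 12 now proves (14).

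**Step 3: there is little movement.** We claim that

$$|x^t-x^s|^2\le C\Theta\qquad\text{for }T_{k+2}\le s\le t\le T_{k+4}.\tag{15}$$

In case (a) this is immediate. In case (b) we use induction on the number $q$ of distinct vertices visited in $(s,t]$, allowing the constant to grow with $q\le n$. This device comes from the study of products of projections (Meshulam, 1996; Kirchheim et al., 2009).

The case $q=0$ is trivial. Let $S$ be the set of visited vertices, with $|S|=q\ge1$. Let $s_1$ be the first time by which all of $S$ has been visited after $s$. Define $s_2$ in the same way, starting from $s_1$.

Apart from its last step, each of the intervals $(s,s_1]$ and $(s_1,\min(s_2,t)]$ visits fewer than $q$ vertices. The induction hypothesis gives $|x^{\min(s_2,t)}-x^s|^2\le C\Theta$. We may therefore assume that $t>s_2$.

Apply Step 2 with $u=s_2$ and with $u=t$. We check its two conditions.

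- Condition (i) follows from the induction hypothesis, because $j$ is not visited in $(u_j,u]$.
- For (ii), note that $i$ is visited in $(s,s_1]$ and that $u_j>s_1$. The penalty in question was therefore created at a time $v\in(s,u_j]$, and its anchor is $x_j^{v-1}$. The vertex $i$ is not visited in $(v-1,u_j]$, so the induction hypothesis applies again.

The function $F$ is the same for both values of $u$, because no vertex outside $S$ is visited. By (14) and strong convexity, $x_S^{s_2}$ and $x_S^t$ both lie within $C\sqrt\Theta$ of its minimizer. This completes the induction.

**Step 4: conclusion.** Apply Step 2 with $s=T_{k+3}$ and $u=T_{k+4}$, so that $S=V$. All penalties in force during this round were created after $T_{k+2}$. Thus (15) gives (i) and (ii), and $f(x^u)-f^*\le C\Theta$.

By (13) and (15), the penalty terms in $U_u$ also total at most $C\Theta$. Hence $\Phi-D\le C\Theta$, and so $\Phi\le C\sqrt{D\Phi}$. It follows that $D\ge\Phi/C^2$. Therefore $U_{T_k}-f^*$ decays geometrically in $k$.

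In case (b), the theorem follows from $\frac\lambda2|x^t-x^*|^2\le U_t-f^*$. In case (a), the steps of round $k+1$ have total length at most $B\sqrt{2(U_{T_k}-f^*)/\alpha}$. The estimates thus converge geometrically, and their limit minimizes $f$ by lower semicontinuity. ∎

## Appendix B. Proof of Theorem 8

### B.1 Cyclic Schedules

By Lemma 6, we may apply Lemma 1. Fix a vertex $j$. In sums over $i\in\partial j$, abbreviate $c=c_{ij}$, $\rho=|r_{ij}|$ and $s=\rho^2/(1-\rho^2)$. We first show that

$$\sum_i\frac{c\rho^2}{(1-\rho)^2}<1.\tag{16}$$

In the scaling with unit diagonal, the limiting precisions satisfy $P_i\ge0.7$, and (3) becomes

$$\frac1{P_j}=1+\sum_ics,\qquad\frac{\Gamma_{ij}^2}{cP_iP_j}=\frac{c\rho^2}{(1-\rho^2)^2}.$$

The first identity gives $s\le3/7$, so $\rho<0.55$. The second gives

$$\sum_ic\Big(\frac{\rho^2}{(1-\rho)^2}+s\Big)=\sum_i\frac{2(1+\rho)\Gamma_{ij}^2}{cP_iP_j}\le\frac{3.1\,\eta}{0.7\,P_j}<\frac1{P_j}.$$

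Subtracting $\sum_ics$ proves (16).

Now pass to the scaling of Lemma 1, and run (4) cyclically with $h=0$. Define

$$L=x^T\Gamma x+\sum_{i\to j}c_{ij}\frac{|r_{ij}|}{1-r_{ij}^2}\,e_{i\to j}^2\ \ge0,$$

where the sum is over both orientations of every edge.

Consider a visit to $j$ after the first cycle. Every neighbor $i$ has been visited more recently than $j$, so $e_{j\to i}=0$. Write $e_i=e_{i\to j}$. The visit changes $x_j$ by $\Delta=\sum_ice_i$, sets $e_{i\to j}$ to $0$, and sets $e_{j\to i}$ to $r_{ij}(\Delta-e_i)$. No other residual changes.

Before the visit, (6) gives $(\Gamma x)_j=-\Delta-\sum_icse_i$. Also $\Gamma_{jj}=1+\sum_ics$. The two parts of $L$ therefore change by

$$-\Delta^2+\sum_ics(\Delta^2-2\Delta e_i)\qquad\text{and}\qquad\sum_ic\rho\big[s(\Delta^2-2\Delta e_i)-e_i^2\big].$$

Completing squares shows that the total change is

$$-\Big(1-\sum_i\frac{c\rho^2}{(1-\rho)^2}\Big)\Delta^2-\sum_ic\rho\Big(e_i+\frac{\rho\Delta}{1-\rho}\Big)^2.$$

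By (16), this is a negative definite form in $(\Delta,e)$. Since $L\ge0$, all residuals tend to zero. Then $x\to0$ by (6), and $b\to0$ by (5). Lemma 1 completes the proof of part (a). ∎

### B.2 Fair Schedules

We need a stability estimate for Gauss–Seidel iteration that is uniform over schedules. It is essentially due to Meshulam (1996), and we include a proof. Write $\|y\|^2=y^T\Gamma y$. In this subsection, constants depend only on $\Gamma$.

**Lemma 13.** *There are $\omega_0<1$ and $C$ with the following property. Suppose that each step sets $y_j:=-\sum_{i\ne j}\Gamma_{ij}y_i+\nu_t$ at the visited vertex $j$, where $|\nu_t|\le\nu$. If $(s,t]$ contains $N$ complete rounds, then $\|y^t\|\le\omega_0^N\|y^s\|+C\nu$.*

*Proof.* Use the inner product defined by $\Gamma$. A step without error is the orthogonal projection $\Pi_j$ onto the complement of the $j$th coordinate vector $\mathbf e_j$. Let $\mathbb R^S$ be the span of the $\mathbf e_j$ with $j\in S$.

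We first show, by induction on $|S|$, that the products using exactly the projections indexed by $S$ are uniform strict contractions of $\mathbb R^S$. Write such a product as $\Pi''\Pi_j\Pi'$, where $\Pi'$ uses exactly $S\setminus j$. Suppose that it lowers the squared norm of a unit vector $v\in\mathbb R^S$ by $d$.

Let $v_1$ be the orthogonal projection of $v$ onto $\mathbb R^{S\setminus j}$. Since $\Pi'$ fixes $v-v_1$, the induction hypothesis gives $\|v_1\|\le C\sqrt d$. Thus $|\langle v,\mathbf e_i\rangle|\le C\sqrt d$ for $i\in S\setminus j$. In addition,

$$|\langle v,\mathbf e_j\rangle|\le|\langle\Pi'v,\mathbf e_j\rangle|+2\|v_1\|\le C\sqrt d.$$

These vectors span $\mathbb R^S$, so $d$ is bounded below. This proves the claim, with a common factor $\omega_0<1$ for all $S$.

By linearity, it remains to bound the effect of the errors when $y^s=0$. Suppose that this effect is at most $C_{q-1}\nu$ on intervals that visit fewer than $q$ vertices, starting from $C_0=0$. Take an interval that visits a set $S$ of size $q$, and cut it into consecutive minimal pieces that visit all of $S$, followed by a remainder.

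The errors in each piece, and those in the remainder, contribute a vector in $\mathbb R^S$ of norm at most $(C_{q-1}+1)\nu$. Each later complete piece contracts that vector by $\omega_0$. Summing the geometric series gives a finite $C_q$. ∎

Let $x^*=\Gamma^{-1}h$ and $y=x-x^*$, and put $q_{i\to j}=c_{ij}m'_{i\to j}(x_j^*)-\Gamma_{ij}x_i^*$. Then (2) gives

$$P_jy_j=-\sum_iq_{i\to j},\qquad q_{i\to j}:=\Gamma_{ij}\frac{P_iy_i+q_{j\to i}/c_{ij}}{A_{i\setminus j}}.$$

For large $c_0$, Lemma 6 shows that $P_i$ and $A_{i\setminus j}$ equal $1+O(1/c_0)$, uniformly in time. Hence $\|y\|\le C|q|$, and a visit to $j$ has the form

$$q_{i\to j}:=\Gamma_{ij}y_i+O(|q|/c_0),\qquad y_j:=-\sum_{i\ne j}\Gamma_{ij}y_i+O(|q|/c_0).\tag{17}$$

Let $M=\max_{s\le u\le t}|q^u|$. Lemma 13 and (17) give $M\le C(|q^s|+M/c_0)$. For large $c_0$ it follows that $M\le2C|q^s|$.

Take $s=T_k$ and $t=T_{k+N+1}$. Every entry of $q^t$ was computed in the last of these rounds. A second application of Lemma 13 and (17) therefore gives

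$$|q^t|\le C'(\omega_0^N+1/c_0)\,|q^s|.$$

Choose $N$ and $c_0$ so that the factor is at most $1/2$. Together with the bound on $M$, this shows that $q^t\to0$, and hence $y^t\to0$. ∎

## Appendix C. Proof of Theorem 10

**The spectrum.** By Lemma 5, we may work in the scaling of Lemma 1. On vectors indexed by directed edges, let $W=\operatorname{diag}(w_{ij})$ and $(Jv)_{i\to j}=r_{ij}v_{j\to i}$. These matrices are symmetric and commute, and $J$ has norm less than one. Let $Z$ be the matrix with $Z_{k\to i,\,i}=1$ and all other entries zero, and put $N=I+ZZ^TW$.

With $h=0$, the undamped iteration (4) has matrix $M=-JN$. The matrix $Q=WN=N^TW$ is positive definite, and $QM=-N^TWJN$ is symmetric. So $M$ has real eigenvalues.

Fix a real $\theta$ with $|\theta|\ge1$. All eigenvalues of $M/\theta$ are less than $1$ if and only if $Q-QM/\theta$ is positive definite. By the Woodbury formula,

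$$N^{-T}(Q-QM/\theta)N^{-1}=W(I+J/\theta)-WZ(I+Z^TWZ)^{-1}Z^TW.$$

This is a Schur complement of

$$\begin{pmatrix}W(I+J/\theta)&WZ\\Z^TW&I+Z^TWZ\end{pmatrix},$$

whose diagonal blocks are positive definite. It is therefore positive definite exactly when the other Schur complement $H(\theta)$ is. Inverting the $2\times2$ blocks of $I+J/\theta$ gives

$$H(\theta)_{ii}=1-\sum_{j\in\partial i}\frac{w_{ij}r_{ij}^2}{\theta^2-r_{ij}^2},\qquad H(\theta)_{ij}=\frac{w_{ij}r_{ij}\theta}{\theta^2-r_{ij}^2}.$$

This reduction from edges to vertices is the one behind the Ihara–Bass formulas of Watanabe and Fukumizu (2011). Negative parameters make $Q$ positive definite, which turns it into a criterion for stability.

**Part (a).** By (3), $H(1)=\Gamma$ and $H(-1)=2\operatorname{diag}(\Gamma)-\Gamma$. Thus the spectrum of $M$ lies in $(-1,1)$ exactly when both matrices are positive definite. Lemma 1 now applies.

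**Part (b).** Put $\theta=(1+\delta)/(1-\delta)$, so that $\theta^2-1=4\delta/(1-\delta)^2$. The matrix $\delta I+(1-\delta)M$ has spectral radius less than one if the spectrum of $M$ lies in $(-\theta,1)$. Since $H(1)=\Gamma$, it suffices to show that $H(-\theta)$ is positive definite. We have

$$H(-\theta)_{ii}-\sum_{j\ne i}|H(-\theta)_{ij}|=1-\sum_{j\in\partial i}w_{ij}\frac{|r_{ij}|}{\theta-|r_{ij}|}.$$

The arithmetic–geometric mean inequality, applied term by term, gives

$$\frac{|r|}{\theta-|r|}=\sum_{k\ge1}|r|^k\theta^{-k}\le\frac12\Big(\frac{r^2}{1-r^2}+\frac1{\theta^2-1}\Big).$$

By (3), $\sum_jw_{ij}r_{ij}^2/(1-r_{ij}^2)=1-\Gamma_{ii}<1$. By hypothesis, $\sum_jw_{ij}\le\theta^2-1$. So $H(-\theta)$ is strictly diagonally dominant with positive diagonal, and Lemma 1 applies.

**Part (c).** Return to the unit diagonal. Take $\Gamma=\Gamma_{n,\beta}$, a constant parameter $c$, and $h=(1,\dots,1)^T$. Every coordinate of the minimizer equals $\xi=1/(1+(n-1)\beta)$. By symmetry all messages coincide, and we write $a_t,b_t,P_t,A_t$ for the common values.

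Put $g=(n-1)c-1$ and $\varepsilon_t=a_t\xi+b_t-\beta\xi/c$. Then $A_t=1+ga_t$ and $\varepsilon_0\ne0$, and (2) gives

$$P_t(x_i^t-\xi)=-(n-1)c\,\varepsilon_t,\qquad\varepsilon_{t+1}=\Big(\delta-(1-\delta)\frac{\beta g}{cA_t}\Big)\varepsilon_t.\tag{18}$$

Given $\bar w>\theta^2-1$, let $c=-\bar w/(n-1)$, so that $\sum_j|c_{ij}|=\bar w$. The limit $A$ of $A_t$ satisfies $A=1+(1+\bar w)\beta^2/(c^2A)$. Hence

$$\frac{\beta g}{cA}=\sqrt{(1+\bar w)(1-1/A)}.$$

As $n\to\infty$, we have $A\to\infty$ uniformly for $\beta\in[\frac12,1)$. For large $n$ the displayed quantity therefore exceeds $\theta$, and the multipliers in (18) converge to a number less than $-1$.

Each multiplier is a nonzero rational function of $\beta$. Outside a countable set of values of $\beta$, none of them vanishes. For such $\beta$ we have $|\varepsilon_t|\to\infty$, and the estimates diverge because $P_t$ is bounded. ∎

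**Large parameters.** Finally, take $n=5$, $\beta=4/5$ and $\delta=1/2$ in (18). By Lemmas 5 and 6, $A_t$ and $P_t$ tend to $1$ uniformly in $t$ as $|c|\to\infty$. The multipliers then tend uniformly to $\frac12-\frac12\cdot\frac{16}5=-1.1$. The estimates therefore diverge for all sufficiently large $|c|$, as claimed in Section 4.3.
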